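\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\co}{\operatorname{co}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Sharp stability of the discrete Brunn--Minkowski inequality for distinct sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B\subset\Z^d$ be finite sets of comparable size. Suppose that the deficit $\delta=|A+B|^{1/d}/(|A|^{1/d}+|B|^{1/d})-1$ is small, and that the number $n$ of parallel hyperplanes needed to cover $B$ is large. We prove that $A$ and $B$ miss only an $O(\delta_++n^{-1})$ fraction of two convex progressions with a common lattice, and only an $O(\delta_+^{1/2}+n^{-1/2})$ fraction of two homothetic ones. All four exponents are optimal. The main step is a linear bound on the discrete perimeter of $A$, obtained by covering a thin boundary layer with boundedly many tubes that point into the interior.
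\end{abstract}

\maketitle

\section{Introduction}

For finite sets $A,B\subset\Z^d$, the Brunn--Minkowski inequality
$$|A+B|^{\frac1d}\ge |A|^{\frac1d}+|B|^{\frac1d}$$
can fail, but for sets of comparable size it fails badly only if they are flat. Here $|\cdot|$ is cardinality. The relevant parameters are
\begin{itemize}
\item the \emph{deficit} $\delta=|A+B|^{\frac1d}/(|A|^{\frac1d}+|B|^{\frac1d})-1$, with $\delta_+=\max(\delta,0)$,
\item the \emph{size ratio} $t=|A|^{\frac1d}/(|A|^{\frac1d}+|B|^{\frac1d})$, and
\item the \emph{thickness} $n$, the least number of parallel hyperplanes that cover $B$.
\end{itemize}
Van Hintum, Keevash and Tiba \cite{HKT} proved that $\delta\ge -O_{d,\tau}(n^{-1})$ when $t\in[\tau,1-\tau]$. The natural near-extremal pairs are homothetic \emph{convex progressions}, meaning intersections of homothetic convex bodies with a lattice. The stability problem asks whether there are others.

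\begin{quest}\label{quest}
Suppose that $t\in[\tau,1-\tau]$ and that $\delta$ and $n^{-1}$ are small. Must $A$ and $B$ nearly fill convex progressions, and even homothetic ones? If so, what are the optimal error terms in $\delta$ and $n$?
\end{quest}

For $d=1$ the answer is given by the $3k-4$ theorem. For $d\ge2$, the linear dependence on $\delta$ was known when $A=B$ \cite{HSTdiscrete}. For distinct sets, the best result we know of places $A$ and $B$ in a progression larger than them by a constant factor \cite{HKT}. We answer Question \ref{quest} in every dimension. We translate so that $0\in A\cap B$, and write $\Lambda$ for the lattice generated by $A\cup B$.

\begin{thm}\label{main}
For $d\ge2$ and $\tau\in(0,\frac12]$ there are constants $C=C(d)$ and $L=L(d,\tau)$ with the following property. Let $A,B\subset\Z^d$ be finite, with $0\in A\cap B$, $t\in[\tau,1-\tau]$, $\delta\le L^{-1}$ and $n\ge L$. Then
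\begin{equation}\label{linear}
\frac{|(\co(A)\cap\Lambda)\setminus A|}{|A|}+\frac{|(\co(B)\cap\Lambda)\setminus B|}{|B|}\le \tau^{-C}\delta_++Ln^{-1},
\end{equation}
and there are homothetic convex bodies $K_A\supset A$ and $K_B\supset B$ with
\begin{equation}\label{quadratic}
\frac{|(K_A\cap\Lambda)\setminus A|}{|A|}+\frac{|(K_B\cap\Lambda)\setminus B|}{|B|}\le C\tau^{-\frac12}\delta_+^{\frac12}+Ln^{-\frac12}.
\end{equation}
For $d=2$, the factor $\tau^{-C}$ in \eqref{linear} can be replaced by $C\tau^{-1}$.
\end{thm}

To see that \eqref{linear} is sharp, let $A=B$ be the grid $\{0,\dots,N-1\}^d$ with $h\le N^d/4$ interior points deleted. Then $n\asymp N$ and $\delta\le 2hN^{-d}-\frac1{2N}$, while the left side of \eqref{linear} has order $hN^{-d}$. So the exponent of $\delta_+$ is optimal, and $h=\lfloor N^{d-1}/4\rfloor$ shows that the exponent of $n$ is optimal too.

For \eqref{quadratic}, take cubical grids with sides $tN$ and $(1-t)N$, and lengthen them by a factor $1+\epsilon$ in two different coordinate directions. Then $\delta\le t\epsilon^2-\frac1{2N}$, while the left side of \eqref{quadratic} is $\gg_d\epsilon$ once $\epsilon tN$ is large. Letting $N\to\infty$ shows that $\tau^{-1/2}\delta_+^{1/2}$ is optimal. Taking $t=\frac12$ and $\epsilon=N^{-1/2}$ shows that $n^{-1/2}$ is optimal.

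The dependence on $n$ appears to be new even for a single set, where Theorem \ref{main} reads as follows.

\begin{cor}\label{equal}
There is $C=C(d)$ such that if $0<\epsilon\le C^{-1}$, $0\in A\subset\Z^d$ and $|A+A|\le(2^d+\epsilon)|A|$, then either $A$ is covered by at most $\epsilon^{-1}$ parallel hyperplanes, or $|(\co(A)\cap\Lambda)\setminus A|\le C\epsilon|A|$.
\end{cor}

One would like to replace each point by a unit cube and apply the continuous theory. The obstacle is that cubes have small sumset only if they line up, so we need to know that few points of $A$ have a missing neighbour. Our key result says that this number is linear in the deficit.

\begin{thm}\label{key}
For $d\ge2$ and $\tau\in(0,\frac12]$ there are $C=C(d)$ and $L=L(d,\tau)$ such that the following holds whenever $0\in A\cap B$, $t\in[\tau,1-\tau]$, $\delta\le L^{-1}$ and $n\ge L$. There are a basis $e_1,\dots,e_d$ of $\Lambda$ and integers $N_1,\dots,N_d\ge n$ with $N_1\cdots N_d\le L|A|$, such that $A\cup B\subset\{\sum x_ie_i:|x_i|\le N_i\}$ and
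$$|A\setminus(A-e_i)|\le\left(Ct^{-1}\delta_++Ln^{-1}\right)|A|\qquad\text{for } i=1,\dots,d.$$
\end{thm}

Our argument does not make $L$ explicit. We also make no claim that the power of $\tau$ in \eqref{linear} is optimal, since it is inherited from the continuous theorem.

\subsection{Background}
In one dimension, Freiman \cite{Freiman} showed that a set with $|A+A|\le3|A|-4$ is efficiently contained in an arithmetic progression. The extension to distinct sets is due to Freiman, Lev and Smeliansky \cite{LS} and Stanchescu \cite{Stan}.

For measurable sets, Christ \cite{Christ} proved qualitative stability, and Figalli and Jerison \cite{FJ} gave the first quantitative bounds for general pairs. The sharp bounds were obtained in the plane by van Hintum, Spink and Tiba \cite{planar}, and in all dimensions by Figalli, van Hintum and Tiba \cite{FHT}. We use these results as stated in Theorem \ref{continuous}.

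Discrete versions of the inequality itself were proved by Gardner and Gronchi \cite{GG} for full-dimensional sets, by Green and Tao \cite{GT} for dense subsets of boxes, and in \cite{HKT} for thick sets, as conjectured by Ruzsa. On the side of stability, van Hintum, Spink and Tiba \cite{HSTdiscrete} proved Corollary \ref{equal} with a function $m_d(\epsilon)$ in place of $\epsilon^{-1}$. Their error term is a power $n^{-\theta_d}$ with $\theta_d<1$. Van Hintum and Keevash \cite{HK} extended the case $A=B$ to sets of integers. The corresponding extension of Theorem \ref{main} is in Appendix \ref{integers}.

The plan of our proof comes from \cite{planar}. There, an averaging argument confines the non-convexity to a thin boundary layer. The layer is covered by parallelograms in boundedly many inward directions, and each is compared with a piece of one summand translated by an extreme point of the other. Sections \ref{layersec}--\ref{keysec} carry this out on a lattice. The point of doing so is that an inward lattice line meets the sets in a long unbroken run, and against such a run even a gap of one point has a cost.

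Several other ingredients are borrowed. Filling in the interior, and isolating a tube by matched hyperplane cuts, are both done in \cite{FHT}; the cuts go back to Hadwiger and Ohmann \cite{HO}. Lemma \ref{oned} is an easy inequality of the type proved by Ruzsa \cite{Ruzsa}. Lemma \ref{boxBM} is due to Green and Tao \cite{GT}. The erosion in Definition \ref{erosion} appears in \cite{HKT}, and Proposition \ref{box} is essentially \cite[Theorem 1.5]{HKT}.

\subsection{Outline of Paper}
In Section \ref{setup} we reformulate Theorem \ref{key} in terms of a sequence of pairs and collect our tools.

The next three sections are qualitative. In Section \ref{initial} we place $A$ and $B$ densely in a box. In Section \ref{periodsec} we apply the $3k-4$ theorem along lines to find an approximate period $Q$ of $A$. In Section \ref{bodysec} we apply continuous stability to the residue classes modulo $Q$, and deduce that $A$ and $B$ are close to $tK\cap\Lambda$ and $(1-t)K\cap\Lambda$ for one convex body $K$.

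The rest is quantitative. In Section \ref{layersec} we fill in $A$ and $B$, except for a thin layer, without changing $A+B$. In Section \ref{tubesec} we bound the number of holes of $A$ along the lines of one inward tube. The direction $e_i$ need not point inwards, so in Section \ref{keysec} we write it as a difference of two inward lattice vectors, and obtain Theorem \ref{key}. In Section \ref{finalsec} we deduce Theorem \ref{main}.

\section{Setup}\label{setup}

\subsection{Sequential reformulation}
Fix $d$ and $\tau$, and let $C(d)$ be the constant that will emerge in Section \ref{keysec}. If Theorem \ref{key} is false, then for every $j\in\mathbb N$ there is a pair $A,B$ with
$$0\in A\cap B,\qquad t\in[\tau,1-\tau],\qquad\delta\le j^{-1},\qquad n\ge j$$
for which its conclusion fails with $L=j$. Until the end of Section \ref{keysec} we work with such a sequence, and we show that the conclusion holds for some $j$. We omit $j$ from the notation, assume that it is large, and pass freely to subsequences without relabelling.

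\subsection{Definitions}
\begin{defn}
Let $\Phi_s(x,y)=(x^{1/s}+y^{1/s})^s$ and $\Phi=\Phi_d$. Put $E=2d\,\delta_+t^{-d}|A|$.
\end{defn}

The function $\Phi$ is increasing, concave and homogeneous of degree one, and
$$\partial_x\Phi(x,y)=\big(1+(y/x)^{1/d}\big)^{d-1}\ge1.$$
Since $\Phi(|A|,|B|)=t^{-d}|A|$, we have
\begin{equation}\label{excess}
|A+B|\le\Phi(|A|,|B|)+E,\qquad E=o(|A|).
\end{equation}

\begin{defn}
For a non-zero vector $v$, the \emph{$v$-fibres} of a set are its non-empty intersections with the cosets of $\Z v$.
\end{defn}

\begin{defn}\label{erosion}
Let $b_1,\dots,b_d$ be a basis of a lattice, with cell $Z=\sum_i[0,1]b_i$. The \emph{erosion} $X^-$ of a finite set $X$ consists of those $x$ for which all vertices of $x+Z$ lie in $X$.
\end{defn}

\subsection{Quoted results}
For sets of positive measure, we define $\delta$ and $t$ using Lebesgue measure $\vol$ in place of cardinality.

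\begin{thm}[{\cite[Theorems 1.3 and 1.4]{FHT}}, rescaled]\label{continuous}
There are $c=c(d)$ and $\Delta=\Delta(d,\tau)>0$ such that the following holds for compact $X,Y\subset\R^d$ of positive measure with $t'=t(X,Y)\in[\tau,1-\tau]$ and $\delta'=\delta(X,Y)\le\Delta$. We have
$$\vol\co(X)\le(1+\tau^{-c}\delta')\vol X,\qquad\vol\co(Y)\le(1+\tau^{-c}\delta')\vol Y.$$
Moreover, there is a convex body $K$ such that $X$ and $Y$ lie in translates of $t'K$ and $(1-t')K$ respectively, and $\vol K\le(1+c\sqrt{\delta'/\tau})\,\Phi(\vol X,\vol Y)$.
\end{thm}

For $d=2$ this is proved in \cite{planar}, and Section 12 of that paper gives $c\tau^{-1}$ in place of $\tau^{-c}$.

\begin{thm}[Freiman, see \cite{Bilu}]\label{freiman}
Let $W$ be a finite subset of a torsion-free abelian group $G$, with $0\in W$ and $|W+W|\le\sigma|W|$. There are $r=O_\sigma(1)$, a box $P\subset\Z^r$ with $0\in P$ and $|P|=O_\sigma(|W|)$, and a homomorphism $\varphi:\Z^r\to G$, injective on $P+P$, such that $W\subset\varphi(P)$.
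\end{thm}

\begin{thm}[The $3k-4$ theorem, see {\cite[Theorem 7.1]{Gryn}}]\label{3k4}
If $I,J\subset\Z$ are finite, $0\le r\le\min(|I|,|J|)-3$ and $|I+J|\le|I|+|J|-1+r$, then $I$ lies in an arithmetic progression with at most $|I|+r$ terms.
\end{thm}

We also use two standard facts from \cite{TV}. The Pl\"unnecke--Ruzsa inequality says that $|X+Y|\le\sigma|X|$ implies $|Y+Y|\le\sigma^2|X|$. Kneser's theorem says that $|X+Y|\ge|X|+|Y|-|H|$, where $H$ is the stabiliser of $X+Y$.

\subsection{General observations}

\begin{obs}\label{cells}
In the setting of Definition \ref{erosion}, any finite sets $X,Y$ satisfy
$$(X^-+Z)+(Y+Z)\subset X+Y+Z,\qquad |X\setminus X^-|\le2^d\sum_i|X\setminus(X-b_i)|.$$
The first holds because $Z+Z$ is the union of the translates of $Z$ by its vertices. The second holds because $|X\setminus(X-v)|$ is subadditive in $v$.
\end{obs}

\begin{obs}\label{counting}
If a lattice has a cell of volume $V^{-1}$ and diameter $O(\theta)$, where $\theta\le1$, then a convex set $K$ of diameter $O(1)$ contains $V\vol K+O(\theta V)$ lattice points. Indeed, the cells meeting $\partial K$ have total volume $O(\theta)$. In particular, a bounded piece of a hyperplane contains $O(\theta V)$ lattice points.
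\end{obs}

\begin{obs}\label{diameter}
If a convex set of volume $O(1)$ meets a fixed ball in volume $\gg1$, then it contains a ball of radius $\gg1$, and therefore has diameter $O(1)$.
\end{obs}

\begin{lem}\label{boxBM}
Let $P\subset\Z^s$ be a box with at least $N$ points on each side. If $X,Y$ are non-empty subsets of translates of $P$, then $|X+Y|\ge\Phi_s(|X|,|Y|)-O_s(|P|/N)$.
\end{lem}
\begin{proof}
Take $P=\prod_i\{0,\dots,N_i-1\}$ and $X,Y\subset P$. Replace all fibres in one coordinate direction by initial segments of the same sizes. This does not increase $|X+Y|$, since $|I+J|\ge|I|+|J|-1$ in $\Z$. Repeating, we may assume that $X$ and $Y$, and hence $W=X+Y$, are down-sets in $\Z_{\ge0}^s$. Every point of $W+\{0,1\}^s$ then lies in $W+(1,\dots,1)$ or has a zero coordinate. So
$$|W|+O_s(|P|/N)\ge|W+\{0,1\}^s|=\vol\big((X+[0,1]^s)+(Y+[0,1]^s)\big)\ge\Phi_s(|X|,|Y|)$$
by the Brunn--Minkowski inequality.
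\end{proof}

\subsection{Constants and their dependencies}
The symbols $o(\cdot)$ and $\sim$ refer to $j\to\infty$. Constants in $O(\cdot)$, $\gg$ and $\asymp$ may depend on $d$, $\tau$ and the sequence, but not on $j$. Constants in $O_d(\cdot)$ depend only on $d$. We put $R=\sqrt j$, so that $R\to\infty$ and $R/n\to0$. An error $O(R/n)$ is eventually less than $j/n$, and is therefore acceptable.

\section{Initial structural results}\label{initial}

In this section we find the basis and the box required by Theorem \ref{key}.

\begin{prop}\label{box}
After an invertible linear map, $A,B\subset[-1,1]^d$ and $\Lambda=\prod_iN_i^{-1}\Z$, where the $N_i\ge n$ are integers and $V:=N_1\cdots N_d\asymp|A|\asymp|B|$.
\end{prop}

The proof needs a lemma on how $A$ and $B$ can be distributed among the cosets of a subgroup. We will use it again in Section \ref{bodysec}.

\subsection{Showing the sets are spread evenly over cosets}

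\begin{lem}\label{cosets}
Let $\Gamma$ be an abelian group and let $f,g,h:\Gamma\to\R_{\ge0}$ be finitely supported, all depending on $j$. Suppose that the supports $F,G$ of $f,g$ both contain $0$ and together generate $\Gamma$. Suppose that $m=\max f$ and $m'=\max g$ satisfy $m\asymp m'$, that
$$\textstyle\sum h\le(1+o(1))\,\Phi(\sum f,\sum g),$$
and that $h(x+y)\ge\Phi(f(x),g(y))-o(m)$ uniformly for $x\in F$ and $y\in G$. Then $\Gamma$ is finite. Moreover, $f\sim m$, $g\sim m'$ and $h\sim\Phi(m,m')$ uniformly outside a set of $o(|\Gamma|)$ elements.
\end{lem}
\begin{proof}
Put $k=\sum f/m$, $k'=\sum g/m'$ and $\sigma=\Phi(m,m')$. By symmetry we may assume $k\ge k'$. Choose $y$ with $g(y)=m'$. By concavity, every $x\in F$ satisfies
$$h(x+y)\ge\frac{f(x)}m\,\sigma+\Big(1-\frac{f(x)}m\Big)m'-o(m).$$
Summing over $F$ gives
$$k\sigma+(|F|-k)m'-o(m|F|)\le\sum h\le(1+o(1))\Phi(km,k'm')\le(1+o(1))k\sigma.$$
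As $k\le|F|$, this shows first that $|F|\sim k$, and then that $k'\sim k$. Exchanging $f$ and $g$ now gives $|G|\sim k$. So there are $F_0\subset F$ and $G_0\subset G$, both of size $\sim k$, on which $f\sim m$ and $g\sim m'$ uniformly.

On $F_0+G_0$ we have $h\ge(1-o(1))\sigma$, so $|F_0+G_0|\sim k$. By Kneser's theorem, the stabiliser $H$ of $F_0+G_0$ has $|H|\sim k$. Hence $F_0+G_0$ is a single coset of $H$, and it carries all but $o(k\sigma)$ of the mass of $h$. In particular $F_0$ and $G_0$ each lie in one coset of $H$.

If some $x\in F$ were outside the coset containing $F_0$, then $x+G_0$ would be disjoint from $F_0+G_0$ and would carry mass at least $(1-o(1))km'$. This is impossible, so $F$ lies in one coset. As $0\in F$, we get $F\subset H$, and likewise $G\subset H$. Thus $\Gamma=H$. Finally, $h\ge(1-o(1))\sigma$ on all of $\Gamma$, and its average is at most $(1+o(1))\sigma$. This gives the claim about $h$.
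\end{proof}

\subsection{Placing $A$ and $B$ in a box}

\begin{proof}[Proof of Proposition \ref{box}]
By the Pl\"unnecke--Ruzsa inequality, $A\cup B$ has bounded doubling. Apply Theorem \ref{freiman} in the group $\Lambda$, and lift $A$ and $B$ to the box $P\subset\Z^r$. Lifting preserves $|A+B|$. We may assume that $r$ is constant, that the first $s$ sides of $P$ have $N_1,\dots,N_s\to\infty$ points, and that the other sides are bounded. Then $s\ge d$, since otherwise $B$ would be covered by $O(1)$ parallel hyperplanes.

Let $f,g,h$ count the points of $A,B,A+B$ above each point of $\Z^r/\Z^s$, and let $\Gamma$ be the subgroup generated by the supports of $f$ and $g$. Both $\max f$ and $\max g$ have order $N_1\cdots N_s$. By Lemma \ref{boxBM}, the inequality $\Phi_s\ge\Phi$ and \eqref{excess}, Lemma \ref{cosets} applies. So $\Gamma$ is finite, and being torsion-free it is trivial. That is, the lifts lie in $\Z^s$.

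Lemma \ref{boxBM} now gives $|A+B|\ge\Phi_s(|A|,|B|)-o(|A|)$. As $|A|\asymp|B|$, this contradicts \eqref{excess} unless $s=d$. Since $A\cup B$ generates $\Lambda$, which has rank $d$, the map $\varphi:\Z^d\to\Lambda$ is an isomorphism. For each $i$, the set $B$ is covered by $N_i$ parallel hyperplanes, so $N_i\ge n$. It remains to apply $\varphi^{-1}$ and divide the $i$th coordinate by $N_i$.
\end{proof}

From now on, $e_i$ is the $i$th standard basis vector divided by $N_i$, and $Z=\sum_i[0,1]e_i$. Observation \ref{counting} holds for $\Lambda$ with $\theta=n^{-1}$. By Lemma \ref{boxBM}, non-empty sets $X,Y\subset\Lambda$ of diameter $O(1)$ satisfy
\begin{equation}\label{BM}
|X+Y|\ge\Phi(|X|,|Y|)-O(V/n).
\end{equation}

\section{Finding an approximate period of $A$}\label{periodsec}

Here we show that most fibres of $A$ are nearly arithmetic progressions, and deduce the following.

\begin{prop}\label{period}
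There is a positive integer $Q=o(n)$ with $|A\setminus(A-Qe_i)|=o(V)$ for all $i$.
\end{prop}
\begin{proof}
Fix a small $\eta>0$. The implied constants in this proof do not depend on $\eta$. Put $Q=\lceil2\eta^{-\lceil1/\eta\rceil}\rceil!$. It is enough to show that $|A\setminus(A-Qe_i)|=O(\eta V)$ for large $j$, because we can then let $\eta\to0$ slowly with $j$.

The lattice points of $[-1,1]^d$ lie on $M$ lines in direction $e_i$, with $N=2N_i+1$ points on each, so $MN\asymp V$. By pigeonhole, there is $\kappa\in\{\eta,\eta^2,\dots,\eta^{\lceil1/\eta\rceil}\}$ such that at most $2\eta M$ of the $e_i$-fibres of $A$ and $B$ have size in $[\eta\kappa N,\kappa N)$. Call a fibre \emph{long} if it has at least $\kappa N$ points. The remaining fibres contain at most $4\eta\kappa MN$ points in total.

Let $r=\lfloor\kappa N/2\rfloor$. Call a long fibre $I$ of $A$ \emph{irregular} if it lies in no arithmetic progression with $|I|+r$ terms, and let $b$ be the number of irregular fibres. By Theorem \ref{3k4}, if $I$ is irregular and $J$ is a long fibre of $B$, then $|I+J|\ge|I|+|J|+r$.

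Form $A'$ and $B'$ as follows. Discard the fibres that are not long. Replace each long fibre by a run of consecutive points of the same size, starting on the $i$th coordinate hyperplane. Then extend each run that came from an irregular fibre by $r$ points. Comparing line by line gives $|A'+B'|\le|A+B|$. So by \eqref{BM} and the properties of $\Phi$,
$$|A+B|\ge\Phi(|A|,|B|)-O(\eta\kappa V)+rb-O(V/n).$$
By \eqref{excess}, $b=O(\eta M)$ for large $j$.

A long fibre $I$ that is not irregular lies in a progression with at most $|I|+r$ terms. Its difference is at most $2/\kappa$ steps, and so divides $Q$. Hence $|I\setminus(I-Qe_i)|\le r+Q$. Altogether,
\[|A\setminus(A-Qe_i)|\le4\eta\kappa MN+bN+M(r+Q)=O(\eta V).\qedhere\]
\end{proof}

\section{Approximating $A$ and $B$ by a single convex body}\label{bodysec}

Proposition \ref{period} lets us apply the continuous theory to each residue class modulo $Q$. In this section we show that almost all classes produce the same convex body, in the same position.

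\begin{prop}\label{body}
There are a Euclidean norm $\|\cdot\|$ with unit ball $D$ and a convex body $K$ with $D\subset K\subset dD$, both independent of $j$, such that after translating $A$ and $B$ by elements of $\Lambda$,
$$|A\mathbin\triangle(tK\cap\Lambda)|+|B\mathbin\triangle((1-t)K\cap\Lambda)|=o(V).$$
\end{prop}
\begin{proof}
Let $\Gamma=\Lambda/Q\Lambda$ and $S=A+B$. For $\gamma\in\Gamma$, write $A_\gamma=A\cap\gamma$ and $\widehat A_\gamma=A_\gamma+QZ$, and similarly for $B$ and $S$. These sets lie in a fixed bounded region. Erosions in this proof are taken with respect to $Qe_1,\dots,Qe_d$.

The largest classes of $A$ and $B$ have size $\asymp V/Q^d$. As $n/Q\to\infty$, Lemma \ref{boxBM} applies to a pair of non-empty classes with error $o(V/Q^d)$. So Lemma \ref{cosets} applies to the class sizes. Combining it with Proposition \ref{period}, Observation \ref{cells} and Markov's inequality, we find that all but $o(Q^d)$ classes $\gamma$ satisfy, uniformly,
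$$\vol\widehat A_\gamma\sim\vol(A_\gamma^-+QZ)\sim\frac{|A|}V,\qquad\vol\widehat B_\gamma\sim\frac{|B|}V,\qquad\vol\widehat S_\gamma\sim\frac{\Phi(|A|,|B|)}V.$$
Call these classes \emph{good}. Call $(\gamma,\gamma')$ a \emph{good pair} if $\gamma$, $\gamma'$ and $\gamma+\gamma'$ are good. We write $X\approx Y$ when $\vol(X\mathbin\triangle Y)=o(1)$, uniformly over the classes involved.

For a good pair, the sum of $A_\gamma^-+QZ$ and $\widehat B_{\gamma'}$ lies in $\widehat S_{\gamma+\gamma'}$, by Observation \ref{cells}. So these two sets have deficit $o(1)$ and ratio $t+o(1)$. Theorem \ref{continuous} gives a convex body $K=K(\gamma,\gamma')$, which we centre at its centroid, and points $p,p'$ such that
\begin{equation}\label{three}
\widehat A_\gamma\approx tK+p,\qquad\widehat B_{\gamma'}\approx(1-t)K+p',\qquad\widehat S_{\gamma+\gamma'}\approx K+p+p'.
\end{equation}
The last relation holds because the sum lies in both sets and, by Brunn--Minkowski, has nearly the volume of each. By Observation \ref{diameter}, these bodies lie in a bounded region. In particular, translating them by $o(1)$ or dilating them by $1+o(1)$ does not affect $\approx$.

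Let $a_\gamma,b_\gamma,s_\gamma$ be the centroids of $\widehat A_\gamma,\widehat B_\gamma,\widehat S_\gamma$, taken to be $0$ for an empty set. By \eqref{three}, every good pair has $p=a_\gamma+o(1)$, $p'=b_{\gamma'}+o(1)$ and
$$a_\gamma=s_{\gamma+\gamma'}-b_{\gamma'}+o(1).$$
Fix a good $\gamma$. It forms a good pair with all but $o(Q^d)$ classes $\gamma'$, and all centroids are bounded. So we may average over all $\gamma'\in\Gamma$, and the averages of $s_{\gamma+\gamma'}$ and $b_{\gamma'}$ do not depend on $\gamma$. Thus there is a point $a$ with $a_\gamma=a+o(1)$ for all good $\gamma$. Similarly $b_{\gamma'}=b+o(1)$ for all good $\gamma'$, and we may take $p=a$ and $p'=b$ in \eqref{three}.

It follows that good pairs which share a coordinate have $\approx$ bodies. Any two good classes $\gamma_1,\gamma_2$ form good pairs with a common $\gamma'$, so one body $K$ serves for all good pairs. By Blaschke's selection theorem, we may take $K$ independent of $j$.

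Now let $\gamma$ be good, and let $x\in\gamma$ lie in exactly one of $A$ and $tK+a$. The cell $x+QZ$ either meets the boundary of $tK+a$ or lies, up to a null set, in $\widehat A_\gamma\mathbin\triangle(tK+a)$. The cells have diameter $o(1)$, so there are $o(V/Q^d)$ such $x$. The classes that are not good contribute $o(V)$ points in all. Hence $|A\mathbin\triangle((tK+a)\cap\Lambda)|=o(V)$, and similarly for $B$.

By John's theorem, a translate of $K$ lies between $D$ and $dD$ for some Euclidean norm. Replace $K$ by this translate and adjust $a$ and $b$ accordingly. Finally, translate $A$ and $B$ by lattice vectors within $O(1/n)$ of $-a$ and $-b$.
\end{proof}

From now on, distances and inner products refer to $\|\cdot\|$.

\section{Confining the missing points to a thin boundary layer}\label{layersec}

We now fill in the interiors of $A$ and $B$ without enlarging their sum.

\begin{prop}\label{layer}
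There are $\eta=o(1)$ and sets $A\subset A^*\subset\Lambda$ and $B\subset B^*\subset\Lambda$ with $A^*+B^*=A+B$,
$$(1-\eta)tK\cap\Lambda\subset A^*\subset(1+\eta)tK,\qquad(1-\eta)(1-t)K\cap\Lambda\subset B^*\subset(1+\eta)(1-t)K,$$
and $|A^*\setminus A|\le4d\,t^{-1}\delta_+|A|+O(RV/n)$.
\end{prop}

We first record the calculation that converts a gain in $\Phi$ into a number of points.

\begin{obs}\label{gain}
Suppose that $x\asymp V$, $y/x\sim((1-t)/t)^d$ and $0\le h=o(V)$. Then $\partial_x\Phi\sim t^{1-d}$ on the segment from $(x,y)$ to $(x+h,y)$. So if $\Phi(x+h,y)\le\Phi(x,y)+E+O(RV/n)$, then
$$h\le2t^{d-1}E+O(RV/n)=4d\,t^{-1}\delta_+|A|+O(RV/n).$$
\end{obs}

\begin{lem}\label{average}
For fixed $\zeta\in(0,1)$ and large $j$, we have $(1-\zeta)K\cap\Lambda\subset A+B$, $A\subset(1+\zeta)tK$ and $B\subset(1+\zeta)(1-t)K$.
\end{lem}
\begin{proof}
Let $z\in(1-\zeta)K\cap\Lambda$, so that $z+\zeta D\subset K$. There are $\gg_\zeta V$ lattice points $x\in tz+\tau\zeta D$, and each has $x\in tK$ and $z-x\in(1-t)K$. By Proposition \ref{body}, all but $o(V)$ of them have $x\in A$ and $z-x\in B$. So $z\in A+B$.

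Since this holds for every $\zeta$, and $\Phi(|A|,|B|)\sim V\vol K$, we deduce from \eqref{excess} that $|(A+B)\setminus K|=o(V)$. Suppose that $a\in A\setminus(1+\zeta)tK$. Let $h_K\ge1$ be the support function of $K$ on unit vectors. Some unit vector $u$ satisfies $\langle a,u\rangle>th_K(u)+\tau\zeta$. The cap
$$\{y\in(1-t)K:\langle y,u\rangle\ge(1-t)h_K(u)-\tau\zeta\}$$
has volume $\gg_\zeta1$, so it contains $\gg_\zeta V$ points of $B$. Their translates by $a$ all lie outside $K$, which is a contradiction. The proof for $B$ is the same.
\end{proof}

\begin{proof}[Proof of Proposition \ref{layer}]
Let $\zeta\to0$ slowly enough that the conclusions of Lemma \ref{average} hold, and put $\eta=2\zeta/\tau$. Obtain $A^*$ and $B^*$ by adding all lattice points of $(1-\eta)tK$ and $(1-\eta)(1-t)K$ respectively. A sum that uses a new point of $A^*$ lies in
$$(1-\eta)tK+(1+\zeta)(1-t)K\subset(1-\zeta)K,$$
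so it is already in $A+B$. The same holds for new points of $B^*$. Finally, $|A^*\setminus A|=o(V)$, and \eqref{BM} gives $\Phi(|A^*|,|B|)\le|A+B|+O(V/n)$. We conclude by \eqref{excess} and Observation \ref{gain}.
\end{proof}

\section{Bounding the holes in an inward tube}\label{tubesec}

Put $\rho=1/(4\sqrt d)$. For a non-zero $v\in\Lambda$, choose an orthonormal basis $u_1,\dots,u_d$ with $u_d=v/\|v\|$, and define the tube
$$T_v=\{x:|\langle x,u_k\rangle|\le\rho\text{ for }k<d,\text{ and }\langle x,u_d\rangle\ge0\}.$$
Its base lies in $\frac14D$. Let $X_v=A^*\cap tT_v$. A \emph{$v$-hole} is a point of $tT_v\setminus X_v$ of the form $x-kv$, with $x\in X_v$ and $k\in\mathbb N$.

\begin{prop}\label{tube}
If $\|v\|=O(R/n)$, then $X_v$ has $O(RV/n)$ $v$-fibres, and the number of $v$-holes is at most $4d\,t^{-1}\delta_+|A|+O(RV/n)$.
\end{prop}

Write $X=X_v$. We first find a matching piece of $B^*$ whose sum with $X$ is still nearly extremal.

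\begin{lem}\label{cuts}
There is a tube $T'$, obtained from $(1-t)T_v$ by moving each facet parallel to itself by $o(1)$, such that $Y=B^*\cap T'$ satisfies $|Y|/|X|\sim((1-t)/t)^d$ and
$$|X+Y|\le\Phi(|X|,|Y|)+E+O(V/n).$$
\end{lem}
\begin{proof}
Write $T_v=\bigcap_{k=1}^{2d-1}\{\ell_k\le c_k\}$ with unit linear functionals $\ell_k$, listing the base last. Put $\lambda=|B^*|/|A^*|\sim((1-t)/t)^d$. Starting from $K_0=K$, $A_0=A^*$ and $B_0=B^*$, define
$$K_k=K_{k-1}\cap\{\ell_k\le c_k\},\quad A_k=A_{k-1}\cap\{\ell_k\le tc_k\},\quad B_k=B_{k-1}\cap\{\ell_k\le c_k'\},$$
where $c'_k$ is least such that $|B_k|\ge\lambda|A_k|$. A hyperplane contains $O(V/n)$ points of $B^*$, so
\begin{equation}\label{match}
\lambda|A_k|\le|B_k|\le\lambda|A_k|+O(V/n).
\end{equation}

We claim that $c_k'=(1-t)c_k+o(1)$. Suppose that this holds for the earlier cuts. Then $B_{k-1}$ and $A_k$ differ in $o(V)$ points from $(1-t)K_{k-1}\cap\Lambda$ and $tK_k\cap\Lambda$ respectively. By \eqref{match},
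$$\vol\big(K_{k-1}\cap\{\ell_k\le c_k'/(1-t)\}\big)=\vol K_k+o(1).$$
The body $K_{k-1}$ contains a ball of radius $\rho$ centred on $\{\ell_k=c_k\}$, and the claim follows.

The same ball shows that $A'=A_{k-1}\setminus A_k$ and $B'=B_{k-1}\setminus B_k$ are non-empty. By \eqref{match} we have $|B'|\ge\lambda|A'|-O(V/n)$, so \eqref{BM} gives
$$|A'+B'|\ge\Phi(1,\lambda)|A'|-O(V/n).$$
The sets $A'+B'$ and $A_k+B_k$ lie in $A_{k-1}+B_{k-1}$, and they are separated by the hyperplane $\{\ell_k=tc_k+c_k'\}$. Therefore $E_k=|A_k+B_k|-\Phi(1,\lambda)|A_k|$ satisfies $E_k\le E_{k-1}+O(V/n)$. Also $E_0=|A+B|-\Phi(|A^*|,|B^*|)\le E$.

Take $T'=\bigcap_k\{\ell_k\le c_k'\}$, so that $X=A_{2d-1}$ and $Y=B_{2d-1}$. The lemma follows from \eqref{match}, which in particular gives $\Phi(1,\lambda)|X|\le\Phi(|X|,|Y|)$.
\end{proof}

The next lemma is where an unbroken run and an extreme point are used.

\begin{lem}\label{oned}
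Let $I,J\subset\Z_{\ge0}$ be finite, with $0\in I$ and $\{0,\dots,p\}\subset J$. If consecutive elements of $I$ differ by at most $p+1$, then $|I+J|\ge\max I+|J|$.
\end{lem}
\begin{proof}
The set $I+J$ contains $\{0,\dots,\max I-1\}$ and, disjointly, $\max I+J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tube}]
A coset of $\Z v$ that meets $tT_v$ does so in a set $\{x,x+v,x+2v,\dots\}$, with $x$ within distance $\|v\|$ of the base. We identify this set with $\Z_{\ge0}$, and do the same for $T'$. By Observation \ref{counting}, each of the tubes $tT_v$, $T'$ and $tT_v+T'$ meets $O(RV/n)$ cosets. This proves the first assertion.

Consider a ray in direction $v$ from the base of $tT_v$. The gauge of $tK$ is convex along it, is at most $\frac14$ at the start, and reaches $1-\eta$ within distance $2d$. So the part of the ray in $(1+\eta)tK\setminus(1-\eta)tK$ has length $O(\eta)$. By Proposition \ref{layer}, every $v$-fibre $I$ of $X$ therefore contains $0$ and has gaps of size $o(1/\|v\|)$. Moreover, the number $h$ of $v$-holes is $o(V)$.

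The base of $T'$ lies in $\frac13(1-t)D$, so the points of $T'$ within distance $\tau/2$ of the base lie in $(1-\eta)(1-t)K$. Hence every $v$-fibre $J$ of $Y$ begins with at least $\lfloor\tau/(2\|v\|)\rfloor$ consecutive points. Thus Lemma \ref{oned} applies to every pair $I,J$.

Let $\overline X$ be $X$ together with its $v$-holes. Let $Y^c$ be obtained from $Y$ by replacing each $v$-fibre by the initial segment of the same size. Fix a coset $z$ of $\Z v$. The set $(\overline X+Y^c)\cap z$ is a union of runs, one for each pair $I,J$ with $I+J\subset z$. The run belonging to $I,J$ has
$$\max I+|J|\le|I+J|\le|(X+Y)\cap z|$$
points. It starts at one of the first two points of $z$ above the base of $tT_v+T'$. So $|(\overline X+Y^c)\cap z|\le|(X+Y)\cap z|+1$. Summing over $z$, and using \eqref{BM} and Lemma \ref{cuts}, we get
$$\Phi(|X|+h,|Y|)\le|\overline X+Y^c|+O(V/n)\le\Phi(|X|,|Y|)+E+O(RV/n).$$
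Since $|X|\asymp V$, Observation \ref{gain} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{keysec}

We cover the boundary layer with tubes, using two nearly parallel directions at each location.

\begin{proof}[Proof of Theorem \ref{key}]
The basis and the box are given by Proposition \ref{box}. The later translation of $A$ does not affect $|A\setminus(A-e_i)|$, which it remains to bound. Fix $i$.

Since $K\subset dD$, there are $O_d(1)$ points $p\in\partial K$ such that the balls $p+\frac\rho4D$ cover $\partial K$. For each $p$, choose $v\in\Lambda$ within distance $O(1/n)$ of $Rp/n$, and put $w=v+e_i$. Both vectors have length $O(R/n)=o(1)$. As $R\to\infty$, both have direction tending to that of $p$. Hence $T_v$ and $T_w$ both contain $p+\frac\rho2D$.

Let $x\in A^*$ with $x+e_i\notin A^*$. By Proposition \ref{layer}, $x$ is within distance $o(1)$ of the boundary of $tK$. So for one of our points $p$, both $x$ and $y=x-v$ lie in $t(p+\frac\rho2D)$. There are two cases.
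\begin{itemize}
\item If $y\notin A^*$, then $y$ is a $v$-hole.
\item If $y\in A^*$, then $y\in X_w$ and $y+w=x+e_i\notin X_w$. So either $y$ is the last point of its $w$-fibre, or $y+w$ is a $w$-hole.
\end{itemize}
For a given $p$, the point $y$ determines $x$. Applying Proposition \ref{tube} to each $v$ and $w$, and then Proposition \ref{layer}, we obtain
$$|A\setminus(A-e_i)|\le|A^*\setminus(A^*-e_i)|+|A^*\setminus A|\le C(d)\,t^{-1}\delta_+|A|+O(RV/n).$$
Since $V=O(|A|)$ and $R=\sqrt j$, the conclusion of the theorem holds with $L=j$ for large $j$. This contradicts the choice of the sequence.
\end{proof}

\section{Proof that Theorem \ref{key} implies Theorem \ref{main}}\label{finalsec}

We return to a single pair $A,B$. Implied constants now depend only on $d$ and $\tau$.

\begin{proof}[Proof of Theorem \ref{main}]
We take $L$ much larger than the constant in Theorem \ref{key}. Apply that theorem, and normalise its box to be $[-1,1]^d$. The cell $Z=\sum_i[0,1]e_i$ then has diameter $O(1/n)$ and volume $V^{-1}$, where $V\asymp|A|$. By Observation \ref{cells}, the erosion of $A$ satisfies
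$$\alpha:=|A\setminus A^-|/|A|\le O_d(t^{-1}\delta_+)+O(n^{-1}),$$
and we may assume $\alpha\le\frac12$. Define the compact sets
$$\widetilde A=A\cup(A^-+Z)\supset A,\qquad\widetilde B=B+Z\supset B.$$
The points of $A$ add no volume to $\widetilde A$, but they put $A$ inside its convex hull. By Observation \ref{cells} we have $\widetilde A+\widetilde B\subset A+B+Z$. Hence
$$V\vol\widetilde A=(1-\alpha)|A|,\qquad V\vol\widetilde B=|B|,\qquad V\vol(\widetilde A+\widetilde B)\le|A+B|.$$
As $(1-\alpha)^{1/d}\ge1-\alpha$, the ratio of this pair lies in $[\frac\tau2,1-\frac\tau2]$, and its deficit satisfies
$$\widetilde\delta\le\frac{1+\delta}{1-t\alpha}-1\le O_d(\delta_+)+O(n^{-1}).$$

For $L$ large, Theorem \ref{continuous} applies with $\tau/2$ in place of $\tau$. It gives
$$V\vol\co(A)\le V\vol\co(\widetilde A)\le\big(1+(\tau/2)^{-c}\,\widetilde\delta\big)|A|.$$
It also gives homothetic convex bodies $K_A\supset\widetilde A$ and $K_B\supset\widetilde B$ with
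$$V\vol K_A\le\Big(1+c\sqrt{2\widetilde\delta/\tau}\Big)|A|.$$
The same bounds hold for $B$. All of these convex sets have diameter $O(1)$, by Observation \ref{diameter}. So by Observation \ref{counting}, the number of lattice points in each is $V$ times its volume, up to an error $O(|A|/n)$. Substituting the bound on $\widetilde\delta$ gives \eqref{linear} and \eqref{quadratic}. When $d=2$, the linear bound from \cite{planar} gives the factor $C\tau^{-1}$.
\end{proof}

\appendix
\section{Sets of integers}\label{integers}

A \emph{progression of rank $k$} is the image of a box $P\subset\Z^k$ under a homomorphism $\varphi:\Z^k\to\Z$. It is \emph{proper} if $\varphi$ is injective on $P$. Following \cite{HKT}, call $B\subset\Z$ \emph{$(n,L)$-thick} if every set $X+P'\supset B$, with $|X|\le n$ and $P'$ a proper progression of rank $d-1$, has at least $L|B|$ elements. We define $\delta$ and $t$ as before, with exponent $1/d$.

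\begin{cor}
For $d\ge2$ and $\tau\in(0,\frac12]$ there is $L$ such that the following holds. Let $A,B\subset\Z$ be finite with $t\in[\tau,1-\tau]$ and $\delta\le L^{-1}$, and let $B$ be $(n,L)$-thick for some $n\ge L$. Then there are sets $A',B'\subset\Z^d$ satisfying \eqref{linear} and \eqref{quadratic}, and a homomorphism $\Z^d\to\Z$ which maps $A'$, $B'$ and $A'+B'$ bijectively onto translates of $A$, $B$ and $A+B$.
\end{cor}
\begin{proof}
For $L$ large in terms of $d$ and $\tau$, \cite[Theorem 1.5]{HKT} states that under these hypotheses $A$ and $B$ lie in translates of a rank $d$ progression $\varphi(P)$, with $|P|=O_{d,\tau}(|B|)$ and $\varphi$ injective on $P+P$. Once $L>|P|/|B|$, thickness forces every side of $P$ to have more than $n$ points.

Lift $A$ and $B$ to subsets $A'$ and $B'$ of $P$. A hyperplane contains at most $|P|/n$ points of $P$, so $B'$ has thickness at least $n|B|/|P|\gg_{d,\tau}n$. Now translate so that $0\in A'\cap B'$, and apply Theorem \ref{main}.
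\end{proof}

\begin{thebibliography}{99}
\bibitem{Bilu} Y. Bilu, Structure of sets with small sumset, \emph{Ast\'erisque} 258 (1999), 77--108.
\bibitem{Christ} M. Christ, Near equality in the Brunn--Minkowski inequality, arXiv:1207.5062.
\bibitem{FHT} A. Figalli, P. van Hintum and M. Tiba, Sharp quantitative stability of the Brunn--Minkowski inequality, arXiv:2310.20643.
\bibitem{FJ} A. Figalli and D. Jerison, Quantitative stability for the Brunn--Minkowski inequality, \emph{Adv. Math.} 314 (2017), 1--47.
\bibitem{Freiman} G. A. Freiman, \emph{Foundations of a Structural Theory of Set Addition}, American Mathematical Society, 1973.
\bibitem{GG} R. J. Gardner and P. Gronchi, A Brunn--Minkowski inequality for the integer lattice, \emph{Trans. Amer. Math. Soc.} 353 (2001), 3995--4024.
\bibitem{GT} B. Green and T. Tao, Compressions, convex geometry and the Freiman--Bilu theorem, \emph{Q. J. Math.} 57 (2006), 495--504.
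\bibitem{Gryn} D. J. Grynkiewicz, \emph{Structural Additive Theory}, Springer, 2013.
\bibitem{HO} H. Hadwiger and D. Ohmann, Brunn--Minkowskischer Satz und Isoperimetrie, \emph{Math. Z.} 66 (1956), 1--8.
\bibitem{HK} P. van Hintum and P. Keevash, Locality in sumsets, preprint, 2023.
\bibitem{HKT} P. van Hintum, P. Keevash and M. Tiba, On Ruzsa's discrete Brunn--Minkowski conjecture, arXiv:2306.13225.
\bibitem{planar} P. van Hintum, H. Spink and M. Tiba, Sharp quantitative stability of the planar Brunn--Minkowski inequality, arXiv preprint, November 2019.
\bibitem{HSTdiscrete} P. van Hintum, H. Spink and M. Tiba, Sets in $\Z^k$ with doubling $2^k+\delta$ are near convex progressions, \emph{Adv. Math.} 413 (2023).
\bibitem{LS} V. F. Lev and P. Y. Smeliansky, On addition of two distinct sets of integers, \emph{Acta Arith.} 70 (1995), 85--91.
\bibitem{Ruzsa} I. Z. Ruzsa, Diameter of sets and measure of sumsets, \emph{Monatsh. Math.} 112 (1991), 323--328.
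\bibitem{Stan} Y. Stanchescu, On addition of two distinct sets of integers, \emph{Acta Arith.} 75 (1996), 191--194.
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
\end{thebibliography}

\end{document}
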